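\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\e}{\epsilon}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\todist}{\xrightarrow{\;\mathrm d\;}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title[Reduced fractions and arbitrary windows]{Fine-scale statistics for $\mathbb Q^n$:\\ reduced fractions and arbitrary windows}
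\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aggarwal, Ghosh and Marklof found the fine-scale statistics of the points $p/q\in\R^n$ with $Q-\Delta\le q\le Q$, where $\Delta\to\infty$ and $\Delta/Q\to0$, in windows with fixed centre and size $\gg\Delta^{-1/n}$. We allow windows of any size and position, and give a Diophantine condition that is necessary and sufficient for convergence to their universal law. It reaches down to the optimal scale $\Delta^{-1-1/n}$. We also prove the limit theorem for reduced fractions, where the limit comes from a random affine lattice sieved by all primes. In dimension one a threshold appears: for monotone $\Delta=\Delta(Q)$, the gap distribution of the reduced fractions in a fixed interval converges if and only if $\Delta/\log\log\log Q\to\infty$. The proofs rest on a description of all limit measures of the associated horospheres.
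\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the local statistics of the multiset
\[
\cF_{Q,\Delta}=\{p/q:\ p\in\Z^n,\ q\in\N,\ Q-\Delta\le q\le Q\},
\]
which has one element for each pair $(p,q)$, and of the set $\cF^*_{Q,\Delta}$ of its reduced fractions, those with $\gcd(p_1,\dots,p_n,q)=1$. The extreme choices of $\Delta$ are classical. For $\Delta=Q$ the reduced fractions form the Farey sequence, treated by Hall \cite{Hall} for $n=1$ and by Marklof \cite{Mar13} in general. For $\Delta=0$ and $n=1$, Hooley \cite{Hooley} obtained exponentially distributed gaps when $\varphi(Q)/Q\to0$. Aggarwal, Ghosh and Marklof \cite{AGM} recently took up the intermediate regime
\begin{equation}\label{regime}
\Delta\to\infty,\qquad Q/\Delta\to\infty,
\end{equation}
which we assume throughout. They proved limit theorems for $\cF_{Q,\Delta}$ in a window $\alpha+\e\cD$, under the hypotheses
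\begin{equation}\label{old}
\alpha\text{ is fixed},\qquad \e\Delta^{1/n}\to\sigma\in(0,\infty].
\end{equation}
They set aside smaller windows, except when $n=1$ and $\alpha=0$, and left the case of reduced fractions open. We address both questions.

We fix a bounded set $\cD\subset\R^n$ with non-empty interior and boundary of measure zero. Limits are taken along sequences $(Q,\Delta,\e,\alpha)$ satisfying \eqref{regime}, in which $\e>0$ and $\alpha\in\R^n$ vary freely. Let $N$ and $N^*$ be the numbers of elements of $\cF_{Q,\Delta}$ and $\cF^*_{Q,\Delta}$ in $\alpha+\e\cD$. Vectors are measured in the maximum norm, and $\log_3=\log\log\log$. Implied constants may depend on $n$, $\cD$ and any fixed test set.

\subsection{Gap statistics}
Let $n=1$ and let $\cD$ be an interval. Denote by $P_Q^*(s)$ the proportion of gaps between consecutive reduced fractions in the window that exceed $s\e|\cD|/N^*$. In a fixed window, the gap distribution of all fractions converges however slowly $\Delta$ grows \cite[Thm.~1.1]{AGM}. Reduced fractions behave differently.

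\begin{thm}\label{thm:gap}
Let $\alpha=0$ and $\e=1$, and let $\Delta=\Delta(Q)$ be a non-decreasing function satisfying \eqref{regime} as $Q\to\infty$.
\begin{enumerate}
\item If $\Delta/\log_3Q\to\infty$, then $P_Q^*$ converges weakly to a limit that does not depend on $\Delta$ or $\cD$.
\item Otherwise $P_Q^*$ has uncountably many weak limit points. If $\liminf\Delta/\log_3Q=0$, then $\exp(-s)$ is one of them.
\end{enumerate}
\end{thm}

The limit in (i) has a constant positive density on $[0,6/\pi^2]$; see \eqref{smallgaps}. The triple logarithm goes back to the work of Erd\H os \cite{Er35,Er46} on multiplicative functions at consecutive integers, refined for $\varphi(q)/q$ in \cite{BLS}.

\subsection{Local statistics in every dimension}
Let $\zeta$ be uniformly distributed in $\cD$ and put $\xi=\alpha+\e\zeta$. We study the point processes
\[
X_Q=\sum_{p/q\in\cF_{Q,\Delta}}\delta_{Q\Delta^{1/n}(p/q-\xi)},\qquad
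X_Q^*=\sum_{p/q\in\cF^*_{Q,\Delta}}\delta_{Q\Delta^{1/n}(p/q-\xi)}.
\]
Convergence in distribution refers to the vague topology. Put $d=n+1$, write points of $\R^d$ as $(x,y)\in\R^n\times\R$, and for a subset $\Sigma$ of an affine lattice let
\[
\Xi(\Sigma)=\sum_{(x,y)\in\Sigma,\ -1\le y\le0}\delta_x .
\]
Given an affine lattice $\Lambda=\cL+z$, choose for each prime $\ell$ one of the $\ell^d$ cosets of $\ell\cL$ in $\Lambda$, uniformly and independently. Let $\Lambda^*$ be what is left of $\Lambda$ when these cosets are deleted. This sieve describes the primitive vectors of $\Z^d$ near a random point \cite{PH,Martineau}; compare the adelic lattices of El-Baz \cite{ElBaz}. Taking for $\Lambda$ a Haar-random affine lattice of covolume one, we set
\[
X=\Xi(\Lambda),\qquad X^*=\Xi(\Lambda^*).
\]
The process $X$ is the universal limit of \cite{AGM}. Convergence is governed by the lattice
\begin{equation}\label{M}
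M=\Delta^{1/n}\{(p-q\alpha,\ \e q):(p,q)\in\Z^d\},
\end{equation}
of covolume $T=\e\Delta^{1+1/n}$, and by its minimum
\[
\kappa=\Delta^{1/n}\min_{(p,q)\ne0}\max\big(|p-q\alpha|,\ \e|q|\big).
\]

\begin{thm}\label{thm:main}
For every sequence $(Q,\Delta,\e,\alpha)$ satisfying \eqref{regime}, the following hold.
\begin{enumerate}
\item $X_Q\todist X$ if and only if $\kappa\to\infty$.
\item Suppose $\kappa\to\infty$. If $n\ge2$, then $X_Q^*\todist X^*$. If $n=1$, then $X_Q^*\todist X^*$ if and only if
\begin{equation}\label{density}
N^*/N\to6/\pi^2 .
\end{equation}
\item If $\e Q\gg1$ and $X_Q^*\todist X^*$, then $\kappa\to\infty$.
\end{enumerate}
\end{thm}

Minkowski's theorem gives $\kappa^d\le T$, so $X_Q\todist X$ requires $\e\Delta^{1+1/n}\to\infty$. For fixed badly approximable $\alpha$ this is also sufficient, since then $\kappa\gg_\alpha\min(\Delta^{1/n},T^{1/d})$. For almost every $\alpha$ it is likewise enough that $\e\ge\Delta^{-1-1/n+\delta}$ for some $\delta>0$. These windows are smaller than those in \eqref{old} by almost a factor $\Delta$.

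Condition \eqref{density} can be checked as follows.

\begin{prop}\label{prop:density}
Let $n=1$ and $\kappa\gg1$, and put
\[
\kappa'=\min_{(p,q)\ne0}\max\big(\Delta|p-q\alpha|,\ \e Q|q|\big)\ \ge\ \max\big(\kappa,\min(\Delta,\e Q)\big).
\]
\begin{enumerate}
\item If $\kappa'/\log_3(Q/\Delta)\to\infty$, then \eqref{density} holds.
\item If $\e Q/\log_3(Q/\Delta)\to\infty$, as is the case under \eqref{old}, then \eqref{density} is equivalent to $\Delta^{-1}\sum_{Q-\Delta\le q\le Q}\varphi(q)/q\to6/\pi^2$.
\end{enumerate}
\end{prop}

\subsection{Non-universal point processes}
Let $M_\infty$ be a discrete subgroup of $\R^d$ of rank $r$. We write $M\to M_\infty$ if there are $v_1,\dots,v_r\in M$ converging to a basis of $M_\infty$, such that the least length of a vector of $M$ outside $\Z v_1+\dots+\Z v_r$ tends to infinity. When $\kappa\gg1$, some subsequence converges in this sense.

Put $V=\R^n\times\{0\}$. For a discrete subgroup $W\subset V$ of rank $r$, let $H_W\cong\SL_{d-r}(\R)\ltimes\R^{r(d-r)}$ be its pointwise stabiliser in $\SL_d(\R)$. This group acts transitively on the unimodular lattices that contain $W$ as a primitive subgroup, and it preserves a unique probability measure $\mu_W$ on them. For $W=0$ this is Haar measure.

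We attach a random lattice $\cL$ to $M_\infty$. If $r\le n$, then
\begin{equation}\label{W}
W(\zeta)=\{(x-y\zeta,0):(x,y)\in M_\infty\}
\end{equation}
is discrete of rank $r$ whenever $(\zeta,1)$ is outside the span of $M_\infty$, hence almost surely. We let $\cL$ have conditional law $\mu_{W(\zeta)}$ given $\zeta$. If $r=d$ and $M_\infty$ has covolume $\tau$, we let $\cL=\{(x-y\zeta,y/\tau):(x,y)\in M_\infty\}$.

\begin{thm}\label{thm:all}
Suppose $M\to M_\infty$, where $M_\infty\cap V$ has rank less than $n$. Let $\Lambda=\cL+z$, with $z$ uniform in $\R^d/\cL$. Then $X_Q\todist\Xi(\Lambda)$. If $n\ge2$, then also $X_Q^*\todist\Xi(\Lambda^*)$. If $n=1$, the latter convergence holds if and only if \eqref{density} does.
\end{thm}

Under \eqref{old} only two limits occur: $M_\infty=\Z(0,q\sigma)$ if $\alpha=p/q$ in lowest terms and $\sigma<\infty$, and $M_\infty=0$ otherwise. This recovers \cite[Thms.~1.2, 1.3]{AGM}. Without \eqref{old}, every discrete subgroup occurs (Remark~\ref{rem:dense}). Theorem~\ref{thm:dyn} below describes the limits of the underlying affine lattices with no hypothesis on the window. When $M_\infty\cap V$ has rank $n$, it reveals a further family of resonant limit measures.

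For reduced fractions we do not list all the limit laws outside the scope of Theorem~\ref{thm:all}. Some restriction is unavoidable, by the next result, which also shows that the hypothesis $\e Q\gg1$ cannot be deleted from Theorem~\ref{thm:main}(iii).

\begin{prop}\label{prop:wild}
Every stationary point process on $\R^n$ is the limit of $X_Q^*$ along some sequence satisfying \eqref{regime} and $T\to0$.
\end{prop}

\subsection*{Plan of the paper}
Section~\ref{sec:lin} finds the limits of horospherical averages with varying base point in the space of lattices. Section~\ref{sec:aff} states and proves the main dynamical result, for affine lattices. Section~\ref{sec:pp} passes to point processes and deals with small primes. Large primes are handled in Section~\ref{sec:large}, which proves Theorem~\ref{thm:all} and Proposition~\ref{prop:density}. Theorem~\ref{thm:main} and Proposition~\ref{prop:wild} follow in Section~\ref{sec:nec}, and Theorem~\ref{thm:gap} in Section~\ref{sec:gap}.

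\section{Horospherical averages with varying base point}\label{sec:lin}

In this section and the next, $L$ runs through any sequence of unimodular lattices in $\R^d$, and $T$ through any sequence of positive numbers. Let $u(s)(x,y)=(x+ys,y)$ and $U=\{u(s):s\in\R^n\}$. Put
\begin{equation}\label{LM}
L_\zeta=u(-T\zeta)L,\qquad M=\{(x,Ty):(x,y)\in L\}.
\end{equation}
Then $M$ has covolume $T$, and $L_\zeta=A_\zeta M$ with $A_\zeta(x,y)=(x-y\zeta,y/T)$.

\begin{prop}\label{prop:lin}
Suppose $T\to\infty$ and $M\to M_\infty$, so that $r\le n$. Then $(\zeta,L_\zeta)\todist(\zeta,\cL)$, where $\cL$ has conditional law $\mu_{W(\zeta)}$. Moreover $\cL\cap V=W(\zeta)$ almost surely.
\end{prop}

\begin{rem}
For $M_\infty=0$, effective results of this kind are due to Str\"ombergsson \cite{Str} when $n=1$ and to McAdam \cite{McAdam} in general. Shah and Yang \cite{SY} obtained mixtures of homogeneous measures for a fixed centre and $\e\asymp\Delta^{-1/n}$.
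\end{rem}

We need two lemmas. The first is in the spirit of Dani's work on horospherical orbits \cite{Dani}. We derive it from the following two results.

\emph{Ratner's theorem} \cite{Ratner}. Let $\Gamma$ be a lattice in a connected Lie group $H$, and $U<H$ a connected unipotent subgroup. Every ergodic $U$-invariant probability measure on $H/\Gamma$ is the invariant measure on a closed orbit of a closed connected subgroup $F\supset U$.

\emph{Borel's density theorem} \cite[\S4.7]{Morris}. The Zariski closure of a lattice in a closed subgroup $F<\SL_d(\R)$ contains every unipotent element of $F$.

\begin{lem}\label{lem:rigid}
Let $W\subset V$ be a discrete subgroup. If $\nu$ is a $U$-invariant probability measure on unimodular lattices, and $\cL\cap V=W$ for $\nu$-almost every $\cL$, then $\nu=\mu_W$.
\end{lem}

\begin{proof}
We may assume that $\nu$ is ergodic. By Ratner's theorem for $H_W$, it is the invariant measure on an orbit $F\cL$ with $U\subset F\subset H_W$ and $\cL\cap V=W$. Give $\CC^d$ the rational structure defined by $\cL$. Let $\mathbf G\subset\SL_d(\CC)$ be the Zariski closure of the stabiliser of $\cL$ in $F$. It is defined over $\Q$, and it contains $U$ by Borel's theorem.

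For a complex linear form $\eta$ put $U_\eta=\{1+v\otimes\eta:\eta(v)=0\}$, and let $\Psi=\{\eta:U_\eta\subset\mathbf G\}$. The set $\Psi$ contains the form $(x,y)\mapsto y$. It is stable under scalars, under automorphisms of $\CC$, and under composition with elements of $\mathbf G$. If $\eta,\eta'\in\Psi$ are independent, choose $v$ with $\eta(v)=0$ and $\eta'(v)=1$. Then $\eta'+\eta=\eta'\circ(1+v\otimes\eta)\in\Psi$. So $\Psi$ is a subspace defined over $\Q$. Its annihilator is a rational subspace of $V\otimes\CC$, and is therefore spanned by vectors of $\cL\cap V=W$. Thus $\Psi$ contains every form vanishing on $W$.

The groups $U_\eta(\R)$, for real $\eta\neq0$ vanishing on $W$, generate $H_W$, as one sees from elementary matrices. Hence $H_W\subset\mathbf G$. As $\mathbf G$ normalises the complexified Lie algebra of $F$, the group $F$ is normal in $H_W$. If $W$ has rank $n$, then $H_W=U$. Otherwise $H_W$ permutes these forms $\eta$ transitively, so the groups $U_\eta(\R)$ are all conjugate to $U$ in $H_W$. In both cases $F=H_W$.
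\end{proof}

The second lemma excludes unexpected horizontal vectors. Let $v_1,\dots,v_r$ be as in the definition of $M\to M_\infty$, and let $M'$ be their integer span.

\begin{lem}\label{lem:avoid}
Under the hypotheses of Proposition~\ref{prop:lin}, for all $B,\delta>0$,
\[
\limsup\ \PP\big(A_\zeta(M\setminus M')\text{ meets }[-B,B]^n\times[-\delta,\delta]\big)\ll B^n\delta .
\]
\end{lem}

\begin{proof}
Let $t_0\to\infty$ be the least length in $M\setminus M'$. Suppose $v=(x,y)\in M\setminus M'$ satisfies $|x-y\zeta|\le B$ and $|y|\le\delta T$. Since $\cD$ is bounded and $|v|\ge t_0$, we eventually have $|v|\ll|y|$. Hence
\begin{equation}\label{near}
|v|\ll\delta T,\qquad |(\zeta,1)-v/y|\ll B/|v| .
\end{equation}
Let $t_1$ be the last successive minimum of $M$. The vectors with $|v|<t_1$ lie in a single hyperplane. If one of them satisfies \eqref{near}, then $(\zeta,1)$ is within $O(B/t_0)$ of that hyperplane. This has probability $O(B/t_0)$, because a linear form of norm one that is small at a point of $\cD\times\{1\}$ has its $x$-part bounded away from zero.

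For $t\ge t_1$, the lattice $M$ has $O(t^d/T)$ vectors with $t\le|v|<2t$. Each satisfies \eqref{near} with probability $O(B^nt^{-n})$. Summing $B^nt/T$ over $t=2^it_1\ll\delta T$ gives the bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lin}]
The vectors $A_\zeta v_i$ converge, uniformly on $\cD$, to vectors $w_i(\zeta)$ that almost surely form a basis of $W(\zeta)$. So the minimum of $A_\zeta M'$ is almost surely bounded away from zero. With Lemma~\ref{lem:avoid} for $B=1$ and Mahler's criterion, this shows that the laws of $L_\zeta$ are tight.

Let $(\zeta,\cL)$ be a limit point, realised as an almost sure limit by Skorokhod's theorem. Clearly $W(\zeta)\subset\cL\cap V$. A vector of $(\cL\cap V)\setminus W(\zeta)$ of length less than $B$ is a limit of vectors in $A_\zeta(M\setminus M')$. By Lemma~\ref{lem:avoid} and Fatou's lemma, such a vector exists with probability $O(B^n\delta)$ for every $\delta>0$. Thus $\cL\cap V=W(\zeta)$ almost surely.

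Finally, $u(s)L_\zeta=L_{\zeta-s/T}$, and a shift by $s/T$ changes the law of $\zeta$ by $o(1)$ in total variation. So the conditional law of $\cL$ given $\zeta$ is almost surely $U$-invariant. Lemma~\ref{lem:rigid} identifies it.
\end{proof}

\section{Limit distributions in the space of affine lattices}\label{sec:aff}

Let $e=(0,1)\in\R^d$ and $R\to\infty$, and consider the random affine lattice
\[
\Lambda_\zeta=L_\zeta-Re .
\]
After passing to a subsequence, $TR\to\rho\in[0,\infty]$ and one of the following holds.
\begin{itemize}
\item[(a)] $T\to\infty$ and $M\to M_\infty$. Let $\cL$ be as in Proposition~\ref{prop:lin}, and $W_0=M_\infty\cap V$.
\item[(b)] $T\to\tau\in[0,\infty)$ and $L\to L_\infty$. Let $\cL=u(-\tau\zeta)L_\infty$ and $W_0=L_\infty\cap V$.
\item[(c)] Either $T\to\infty$ and the minimum of $M$ tends to $0$, or $T$ is bounded and the minimum of $L$ tends to $0$.
\end{itemize}
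Indeed, lattices with minima bounded below have a Chabauty limit point, which is discrete. Choose vectors $v_i$ converging to a basis of it. Every convergent sequence of lattice vectors differs by $o(1)$ from a fixed integer combination of the $v_i$, and so eventually equals it. This gives convergence in our sense.

We need coordinates when $\cL\cap V$ has rank $n$. Given a basis $w_1,\dots,w_n$ of it, put $c=\det(w_1,\dots,w_n,e)$. Then $\cL$ is spanned by the $w_i$ and $c^{-1}e+\sum\omega_iw_i$, for a unique \emph{shear} $\omega\in\R^n/\Z^n$. The \emph{height} of $\cL+z$ is $h=-\det(w_1,\dots,w_n,z)\in\R/\Z$.

The following theorem extends \cite[Thm.~3.1]{AGM} to all windows.

\begin{thm}\label{thm:dyn}
In case \textup{(c)} the minimum of $L_\zeta$ tends to $0$ uniformly, so all mass escapes. In cases \textup{(a)} and \textup{(b)} the laws of $\Lambda_\zeta$ are tight, and the following hold.
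\begin{enumerate}
\item If $\rho=\infty$ and $W_0$ has rank less than $n$, then $\Lambda_\zeta\todist\cL+z$ with $z$ uniform in $\R^d/\cL$.
\item If $\rho=\infty$ and $W_0$ has rank $n$, then $\cL\cap V=W_0$, and every limit point has the form $\cL+z$. Given $(\zeta,\cL)$, the vector $z$ is uniform either in all of $\R^d/\cL$, or in the subset defined by
\begin{equation}\label{resonance}
k\cdot\omega+lh\equiv\psi(\zeta)\pmod1,
\end{equation}
for some fixed $k\in\Z^n$, $l\in\N$ and polynomial $\psi$ of degree at most two.
\item If $\rho<\infty$, every limit point is $L_\infty+z_0-(\rho\zeta,0)$ for some fixed $z_0\in\R^d$.
\end{enumerate}
\end{thm}

\begin{rem}
Resonances \eqref{resonance} do occur, even when $\e Q\to\infty$. Take $n=1$ and
\[
(Q,\Delta,\e,\alpha)=(j^2,\ 3j/2,\ j^{-3/2},\ 1/j),\qquad j\in\N .
\]
Then $M_\infty=\Z(3/2,0)$. In Step C below, with $v_1$ given by $(p,q)=(0,-1)$, one finds $\omega=1/\xi$ and $h=Q\xi$. Hence $\omega+h=2j+\zeta^2+o(1)$.
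\end{rem}

We prove the theorem in four steps.

\subsection*{Step A: The linear part}
The claim about (c) is immediate from \eqref{LM}. In cases (a) and (b) we have $(\zeta,L_\zeta)\todist(\zeta,\cL)$. Tightness follows, as the fibres $\R^d/\cL$ are compact. If $\rho<\infty$, then $T\to0$, and (iii) follows from the identity
\[
\Lambda_\zeta=u(-T\zeta)\big(L-Re-(TR\zeta,0)\big).
\]
From now on $\rho=\infty$, and $(\zeta,\cL+z)$ is a limit point of $(\zeta,\Lambda_\zeta)$. We may pass to further subsequences freely.

\subsection*{Step B: Horizontal translations}
This step follows \cite[Lem.~4.2]{AGM}. For $s\in\R^n$,
\[
\Lambda_{\zeta+s/(TR)}=u(-s/R)\Lambda_\zeta-(s,0).
\]
Since $R\to\infty$ and $TR\to\infty$, the conditional law of $z$ given $(\zeta,\cL)$ is invariant under $V$. If $\cL\cap V$ has rank less than $n$, the last coordinates of $\cL$ form a subgroup of $\R$ of rank at least two. Then $V$ is dense in $\R^d/\cL$, and $z$ is uniform. This proves (i) in case (b), and in case (a) when $r<n$.

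If $\cL\cap V$ has rank $n$, the $V$-orbits in $\R^d/\cL$ are the level sets of $h$. It then remains to find the joint law of $(\zeta,\omega,h)$.

\subsection*{Step C: Case (a) with $r=n$}
Choose a convergent sequence $v_0\in\R^d$ with $\det(v_1,\dots,v_n,v_0)=1$. The subgroup $M'$ is eventually primitive, so $M$ has a basis $v_1,\dots,v_n,\ Tv_0+\sum\gamma_iv_i$. Write
\[
(\zeta,1)=\sum_{i=1}^nb_i(\zeta)v_i+c(\zeta)v_0 .
\]
The functions $b_1,\dots,b_n,c$ are affine, and converge to linearly independent affine functions $b_1^\infty,\dots,b_n^\infty,c^\infty$. Here $c(\zeta)=\det(v_1,\dots,v_n,(\zeta,1))$. So $c^\infty$ is constant exactly when $M_\infty\subset V$, that is, when $W_0$ has rank $n$.

Since $A_\zeta(T\zeta,T)=e$, the lattice $L_\zeta$ is spanned by the $A_\zeta v_i$ and $c^{-1}e+\sum\omega_iA_\zeta v_i$, and every $z'\in\Lambda_\zeta$ satisfies $-\det(A_\zeta v_1,\dots,A_\zeta v_n,z')\equiv h\pmod1$, where
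\[
\omega(\zeta)=\gamma-Tb(\zeta)/c(\zeta),\qquad h(\zeta)=Rc(\zeta).
\]
Both relations pass to the limit. The law we seek is therefore the limiting law of $(\zeta,\omega(\zeta),h(\zeta))$, with the last two entries taken modulo one. We compute its Fourier coefficients.

Fix $\zeta_0$ with $c^\infty(\zeta_0)\ne0$. For $(k,l)\in\Z^n\times\Z$, the phase $\phi=k\cdot\omega+lh$ satisfies
\[
\phi-\phi(\zeta_0)=f_{k,l}/c,
\]
where $f_{k,l}$ is a polynomial of degree at most two that vanishes at $\zeta_0$ and depends linearly on $(k,l)$. Fix a norm on such polynomials. We may assume that each $\|f_{k,l}\|$ is bounded or tends to infinity.

If $\|f_{k,l}\|\to\infty$, we may assume that $f_{k,l}/(c\|f_{k,l}\|)$ converges to a non-zero rational function vanishing at $\zeta_0$. Its poles and critical points form a closed null set. Integration by parts gives $\int g\exp(2\pi i\phi)\to0$ for smooth $g$ compactly supported outside this set. The same follows for all $g\in L^1(\R^n)$.

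The pairs with $\|f_{k,l}\|$ bounded form a primitive subgroup $\mathcal K$ of $\Z^d$. The functions $1$ and $b_i^\infty/c^\infty$ are linearly independent, so $\|f_{k,0}\|\gg T|k|$. Thus either $\mathcal K=0$, or $\mathcal K=\Z(k,l)$ with $l\ge1$. If $c^\infty$ is not constant, then $1$, $c^\infty$ and the $b_i^\infty/c^\infty$ are linearly independent, as one sees on multiplying by $c^\infty$ and comparing degrees. In that case $\|f_{k,l}\|\gg T|k|+R|l|$, and $\mathcal K=0$.

When $\mathcal K=0$, the limit $(\omega,h)$ is uniform given $\zeta$, so $z$ is uniform. This completes (i). When $\mathcal K=\Z(k,l)$, the function $c^\infty$ is constant, and we may assume that $\phi$ converges modulo one to a polynomial $\psi$ of degree at most two. Given $\zeta$, the limit $(\omega,h)$ then satisfies \eqref{resonance}, and its Fourier coefficients vanish outside $\mathcal K$. So it is uniform subject to \eqref{resonance}. This proves (ii) in case (a).

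\subsection*{Step D: Case (b) with $W_0$ of rank $n$}
Now $\cL$ is a function of $\zeta$. Take $v_1,\dots,v_n\in L$ converging to a basis of $W_0$. As in Step C, with $u(-T\zeta)$ in place of $A_\zeta$, the height is the limit of $R\det(v_1,\dots,v_n,(T\zeta,1))$ modulo one. This is an affine function of $\zeta$. If its gradient tends to infinity, then $h$ is uniform given $\zeta$, by the Riemann--Lebesgue lemma. Otherwise we obtain \eqref{resonance} with $(k,l)=(0,1)$ and $\psi$ affine. Theorem~\ref{thm:dyn} is proved. \qed

\section{From affine lattices to point processes}\label{sec:pp}

We return to fractions, and take
\begin{equation}\label{dict}
L=\{(\Delta^{1/n}(p-q\alpha),\ q/\Delta):(p,q)\in\Z^d\},\qquad T=\e\Delta^{1+1/n},\qquad R=Q/\Delta .
\end{equation}
Then \eqref{M} and \eqref{LM} agree. The pair $(p,q)$ gives the point $(\Delta^{1/n}(p-q\xi),(q-Q)/\Delta)$ of $\Lambda_\zeta$, so
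\begin{equation}\label{XQ}
X_Q=\sum_{(x,y)\in\Lambda_\zeta,\ -1\le y\le0}\delta_{x/(1+y/R)} .
\end{equation}
When affine lattices converge, their points converge one by one. Hence $\Lambda_\zeta\todist\Lambda$ implies $X_Q\todist\Xi(\Lambda)$, provided $\Lambda$ almost surely misses the hyperplanes $y=0$ and $y=-1$. This proviso holds when $z$ is uniform.

\begin{rem}\label{rem:dense}
By Proposition~\ref{prop:lin} with $\e=1$, every unimodular lattice is a limit of lattices $L$ of the form \eqref{dict} with $\Delta\to\infty$. The values of $T$ and $R$ can then be prescribed through $\e$ and $Q$. In particular, every discrete subgroup of $\R^d$ arises as $M_\infty$.
\end{rem}

For $K\ge1$, let $X_Q^K$ be the part of $X_Q$ that comes from pairs $(p,q)$ with no common prime factor $\ell\le K$. Let $\Lambda^K$ be obtained from $\Lambda$ by deleting the random cosets for $\ell\le K$ only. Congruence conditions need no new equidistribution theorem, because they amount to a change of $R$.

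\begin{lem}\label{lem:small}
Under the hypotheses of Theorem~\ref{thm:all}, $X_Q^K\todist\Xi(\Lambda^K)$ for every $K\ge1$.
\end{lem}

\begin{proof}
We are in case (a), or in case (b) with $\tau>0$, and $W_0=M_\infty\cap V$. Let $m=\prod_{\ell\le K}\ell$. Theorem~\ref{thm:dyn}(i), applied with $R/m$ in place of $R$, gives
\[
mL_\zeta-Re\todist m\cL+z,\qquad z\text{ uniform in }\R^d/m\cL .
\]
The pairs divisible by $\ell$ correspond to $\ell L_\zeta-Re$. For $\ell\le K$ these sets converge, jointly with $\Lambda_\zeta$, to the cosets $\ell\cL+z$ of $\Lambda=\cL+z$. Given $\Lambda$, the class of $z$ is uniform in $\Lambda/m\cL$. By the Chinese remainder theorem the cosets are uniform and independent. Now use \eqref{XQ}.
\end{proof}

Almost surely $\Xi(\Lambda^K)\to\Xi(\Lambda^*)$ as $K\to\infty$. By the usual approximation argument \cite[Thm.~3.2]{Bil}, the convergence $X_Q^*\todist\Xi(\Lambda^*)$ follows once we know that, for every cube $\cA\subset\R^n$,
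\begin{equation}\label{tail}
\lim_{K\to\infty}\limsup\ \PP\big(X_Q^K(\cA)\ne X_Q^*(\cA)\big)=0 .
\end{equation}

\section{Proof of Theorem~\ref{thm:all} and Proposition~\ref{prop:density}}\label{sec:large}

The assertion of Theorem~\ref{thm:all} about $X_Q$ is Lemma~\ref{lem:small} with $K=1$. Throughout this section $\kappa\gg1$, and constants may depend on this lower bound. In particular $T\gg1$.

\begin{proof}[Proof of Theorem~\ref{thm:all} for $n\ge2$]
By Minkowski's second theorem, the last minimum of $M$ is $O(T)$. So a box with all sides $\gg T$ contains $O(\text{volume}/T)$ points of $M$. In other words, for $t\ge1$ there are $O((tT)^n)$ pairs $(p',q')$ with $q'$ in a given interval of length $\Delta$ and $|p'-q'\alpha|\ll t\e\Delta$.

A given rational point lies in $\xi+Q^{-1}\Delta^{-1/n}\cA$ with probability $O((TR)^{-n})$. This probability is zero unless the point is within $O(\e)$ of $\alpha$. If $X_Q^K(\cA)\ne X_Q^*(\cA)$, then this set contains a fraction with $(p,q)=k(p',q')$ for some integer $k>K$.

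For each $k\le R$ we have $q'\in[Q/k-\Delta,Q/k]$ and $|p'-q'\alpha|\ll(R/k)\e\Delta$. This leaves $O((TR/k)^n)$ points $p'/q'$. For all $k>R$ we have $0<q'\le\Delta$ and $|p'-q'\alpha|\ll\e\Delta$. So these $k$ together give only $O(T^n)$ points $p'/q'$. Therefore
\[
\PP\big(X_Q^K(\cA)\ne X_Q^*(\cA)\big)\ll\sum_{k>K}k^{-n}+R^{-n},
\]
and \eqref{tail} follows.
\end{proof}

Now let $n=1$ and $S=TR=\e Q\Delta$. The lattice of the points $((p-q\alpha)/(\e Q),\,q/\Delta)$ has covolume $1/S$ and minimum $\kappa'/S$. Hence $\kappa'\le\sqrt S$, and its second minimum is $O(1/\kappa')$.

Suppose $\kappa'\to\infty$. Then this lattice has fundamental domains of diameter $o(1)$. Since $q/Q\to1$, it follows that for fixed $k\in\N$ and any bounded $\mathcal E\subset\R$ with boundary of measure zero,
\begin{equation}\label{count}
\#\{(p,q)\in k\Z^2:\ Q-\Delta\le q\le Q,\ p/q\in\alpha+\e\mathcal E\}=\big(k^{-2}|\mathcal E|+o(1)\big)S .
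\end{equation}
Let $N^K$ count the fractions in the window with no common prime factor $\ell\le K$. By inclusion--exclusion,
\begin{equation}\label{NK}
N\sim|\cD|S,\qquad N^K/N\to\prod_{\ell\le K}(1-\ell^{-2}).
\end{equation}
A fraction gives an atom in the interval $\cA$ with probability $|\cA|/(|\cD|S)$ if it lies in the window, and with probability zero otherwise. The only exceptions are fractions within $O(\e/S)$ of the boundary of the window. By \eqref{count} there are $o(S)$ of them, each contributing $O(1/S)$. Thus
\begin{equation}\label{means}
\EE X_Q^K(\cA)=|\cA|N^K/N+o(1),\qquad \EE X_Q^*(\cA)=|\cA|N^*/N+o(1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:all} for $n=1$]
If $\kappa'$ were bounded along a subsequence, $M$ would contain non-zero vectors $(x,y)$ with $x=O(1)$ and $y=O(1/R)$. They would accumulate at a non-zero vector of $M_\infty\cap V$, which is excluded. So $\kappa'\to\infty$.

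We compare densities, as Martineau \cite{Martineau} does for F\o lner sets. If \eqref{density} holds, then \eqref{NK} and \eqref{means} give
\[
\EE\big(X_Q^K(\cA)-X_Q^*(\cA)\big)\to|\cA|\Big(\prod_{\ell\le K}(1-\ell^{-2})-\frac6{\pi^2}\Big).
\]
The variable on the left is a non-negative integer, so \eqref{tail} follows.

For the converse, note that $X_Q(\cA)$ converges in distribution to a variable of mean $|\cA|$, and that $\EE X_Q(\cA)\to|\cA|$. Hence $X_Q(\cA)$ is uniformly integrable, and so is $X_Q^*(\cA)$. If $X_Q^*\todist\Xi(\Lambda^*)$, it follows that $\EE X_Q^*(\cA)\to6|\cA|/\pi^2$. By \eqref{means} this is \eqref{density}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:density}]
(i) Let $(p_0,q_0)$ be a primitive pair at which $\kappa'$ is attained. We sort the fractions in the window by the integer
\[
b=q_0p-p_0q=q_0(p-q\alpha)-q(p_0-q_0\alpha).
\]
It lies in an interval $I$ of length $O(\kappa')$, on which $|b|\ll R\kappa'$. The pairs with a given $b$ lie in a progression with difference $(p_0,q_0)$ and $O(S/\kappa')$ terms. A prime $\ell$ can divide one of them only if $\ell\mid b$, and then it divides $O(1+S/(\kappa'\ell))$ of them. Treating $b=0$ separately, we obtain
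\[
N^K-N^*\ll\frac S{\kappa'}+\sum_{b\in I\setminus\{0\}}\ \sum_{\ell\mid b,\ \ell>K}\Big(1+\frac S{\kappa'\ell}\Big).
\]
The double sum has at most $J\ll\kappa'\log(R\kappa')$ terms. Since $\kappa'\le\sqrt S$ and $R\ll S$, we have $J=o(S)$. A prime $\ell\le\kappa'$ divides $O(\kappa'/\ell)$ values of $b$, so these primes contribute $O(S/K)$ to the sum of $S/(\kappa'\ell)$. A prime $\ell>\kappa'$ divides $O(1)$ values of $b$. At most $J$ such primes occur, so by Mertens' theorem their reciprocals sum to $O(\log\log\kappa'+\log_3R)$. Altogether
\[
\frac{N^K-N^*}S\ll\frac1K+\frac{\log_3R}{\kappa'}+o(1).
\]
With \eqref{NK}, this proves (i).

(ii) We show that $N^*/N-\Delta^{-1}\sum\varphi(q)/q\to0$. Passing to a subsequence, we may assume that $\kappa'/\log_3R$ tends to infinity or is bounded.

In the first case $N^*/N\to6/\pi^2$ by (i). As $\Delta\ge\kappa'$, part (i) also applies to the window $[0,1)$, for which $\kappa=\kappa'=\Delta$. It gives $\sum\varphi(q)/\sum q\to6/\pi^2$, and the claim follows.

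In the second case $\kappa'$ is eventually attained with $q=0$, so $\Delta=\kappa'\ll\log_3Q$. Then $T\gg1$ gives $\e Q\ge Q^{1/2}$ eventually. By M\"obius inversion and the divisor bound, an interval of length $t$ contains $t\varphi(q)/q+O(q^{1/4})$ integers prime to $q$. Approximating $\cD$ by finite unions of intervals, we obtain $N^*=\e Q|\cD|\big(\sum\varphi(q)/q+o(\Delta)\big)$. Since $N\sim\e Q\Delta|\cD|$, the claim follows again.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Proposition~\ref{prop:wild}}\label{sec:nec}

We first record properties that distinguish $X$ and $X^*$ from the other limits.

\begin{lem}\label{lem:diff}
Let $\Sigma$ be the support of $X$ or of $X^*$, and let $\cN\subset\R^{2n}$ be a fixed null set. Almost surely:
\begin{enumerate}
\item $(\Sigma-\Sigma)\times(\Sigma-\Sigma)$ is not contained in $\cN$;
\item there is no $w\in\R^n\setminus\{0\}$ for which $\Sigma-\Sigma+\Z w$ is locally finite;
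\item $t^{-n}X^*([0,t]^n)\to\prod_\ell(1-\ell^{-d})$ as $t\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to treat $X^*$. A Haar-random lattice $\cL$ almost surely meets $V$ and $\R e$ only in $0$. Condition on $\cL$. We may write $\Lambda^*=(\cL+z_1)\setminus\bigcup_\ell(\ell\cL+z_\ell)$, where $(z_m)$ is Haar distributed in the compact group $\varprojlim\R^d/m\cL$. The image of $V$ in this group is dense, so $V$ acts ergodically. The ergodic theorem gives (iii).

Let $v=(x,y)\in\cL$ with $|y|<1$. The event that $\Lambda^*$ has two points in $\R^n\times[-1,0]$ with difference $v$ is $V$-invariant. It has positive probability, since $\prod_\ell(1-2\ell^{-d})>0$. Hence, almost surely,
\begin{equation}\label{differences}
\Sigma-\Sigma\supset\{x:(x,y)\in\cL,\ |y|<1\}.
\end{equation}

For independent $m_1,m_2\in\Z^d$, the map sending $g\in\SL_d(\R)$ to the $x$-components of $gm_1$ and $gm_2$ is a submersion. So almost surely no two independent vectors of $\cL$ project into $\cN$. The slab $|y|<1$ contains two independent vectors of $\cL$, and (i) follows.

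Suppose that (ii) fails for some $w$. By recurrence in $\R^d/\cL$, there are integers $j\to\infty$ and vectors $(x_j,y_j)\in\cL$ with $x_j-jw\to0$ and $y_j\to0$. By \eqref{differences} and local finiteness, $x_j=jw$ for all large such $j$. Since $\cL\cap\R e=0$, the ratio $y_j/j$ is then constant, hence zero. This contradicts $\cL\cap V=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The condition $\kappa\to\infty$ means that $M\to M_\infty=0$. So (ii), and sufficiency in (i), are cases of Theorem~\ref{thm:all}.

Assume now that $X_Q\todist X$, or that $\e Q\gg1$ and $X_Q^*\todist X^*$. In both cases $X_Q(\cA)$ is tight for every cube $\cA$. In the second case this follows by counting numerators for each $q$, which gives $\EE X_Q(\cA)\ll(1+\e Q)^n(\e Q)^{-n}\ll1$. Suppose that $\kappa$ is bounded along a subsequence. We may then assume case (c), case (b), or case (a) with $r\ge1$.

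In case (c), $L_\zeta$ has a non-zero vector $v$ of length at most some $\delta\to0$. Suppose $X_Q$ has an atom in $[-1,1]^n$. Add to the corresponding point of $\Lambda_\zeta$ the multiples of $\pm v$ of length at most $1/2$, with the sign chosen so as to stay in $-1\le y\le0$. By \eqref{XQ} this gives $X_Q([-2,2]^n)\ge1/(2\delta)$. Tightness now forces $\PP(X_Q([-1,1]^n)>0)\to0$, contrary to the assumed convergence.

In cases (a) and (b), pass to a joint limit of $\Lambda_\zeta$ and the convergent process. By \eqref{XQ}, the support $\Sigma$ of the limit process satisfies
\[
\Sigma-\Sigma\subset\{x:(x,y)\in\cL,\ |y|\le1\}.
\]
In case (a), the right-hand side is locally finite and invariant under $W(\zeta)\ne0$. This contradicts Lemma~\ref{lem:diff}(ii). In case (b), every pair of its elements lies in
\[
\cN=\{(x_1-\tau y_1s,\ x_2-\tau y_2s):\ (x_i,y_i)\in L_\infty,\ s\in\R^n\}.
\]
This is a countable union of affine subspaces of dimension at most $n$, which contradicts Lemma~\ref{lem:diff}(i).
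\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wild}]
Convergence in distribution is metrisable. So it suffices to approximate the given process $Y$ by some $X_Q^*$ with $\Delta$, $R$ and $1/T$ as large as we please.

Tile $\R^n$ by large cubes, and fill them with independent copies of the restriction of $Y$ to one cube. For almost every resulting configuration $\Sigma$, the law of large numbers shows that $\Sigma-\rho\zeta$ converges in distribution, as $\rho\to\infty$, to the tiled process with a uniformly shifted grid. The latter tends to $Y$ as the cubes grow. So we may fix $\Sigma$ and $\rho$ with $\Sigma-\rho\zeta$ close to $Y$. After discarding distant points and moving the others slightly, we may take $\Sigma$ to be a finite subset of $\delta\Z^n$, with $\delta<1$.

We now use the Chinese remainder theorem, as in \cite{HS}. Let $J$ be large. Attach distinct primes $\ell_j>2J$ to the $j\in\Z^n$ with $|j|\le J$ and $\delta j\notin\Sigma$. Let $q_0$ be a high power of their product, and choose $p_0\in\Z^n$ with $p_0\equiv-j\pmod{\ell_j}$ for all these $j$. For $|j|\le J$, the pair $(p_0+j,q_0)$ is then primitive exactly when $\delta j\in\Sigma$. Put
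\[
L=\{(\delta(p-qp_0/q_0),\ \delta^{-n}q):(p,q)\in\Z^d\},\qquad R=\delta^{-n}q_0+\tfrac12,\qquad T=\rho/R .
\]
Only the layer $q=q_0$ contributes to \eqref{XQ}, and it lies at $y=-1/2$. Its primitive points give the configuration $\frac R{R-1/2}\Sigma-\rho\zeta$, together with points that are far away when $J$ is large. Finally, approximate $L$ as in Remark~\ref{rem:dense}, keeping $T$ and $R$ fixed.
\end{proof}

\section{Proof of Theorem~\ref{thm:gap}}\label{sec:gap}

Here $n=1$, $\alpha=0$ and $\e=1$, so $\kappa=\kappa'=\Delta$. For $0<\theta\le1$, let $X_\theta^*$ be obtained from $X^*$ by keeping each point independently with probability $\theta$. Its intensity is $\lambda_\theta=6\theta/\pi^2$. Put
\[
E_\theta(s)=\PP\big(X_\theta^*([0,s/\lambda_\theta])=0\big).
\]

\medskip\noindent\textbf{Step 1. From voids to gaps.}
We use the standard relation between the two statistics \cite{Mar07}. Summing over the gaps shows that $[\xi,\xi+s|\cD|/N^*]$ contains a reduced fraction with probability $\int_0^sP_Q^*(t)\,dt+O(s/N^*)$.

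Suppose $X_Q^*\todist X_\theta^*$. By \eqref{means} and the uniform integrability shown in Section~\ref{sec:large}, we have $N^*\sim\lambda_\theta Q\Delta|\cD|$. Hence $\int_0^sP_Q^*(t)\,dt\to1-E_\theta(s)$ for all $s$. As $P_Q^*$ is monotone, it converges weakly to $-E_\theta'$. Part (i) now follows from Theorem~\ref{thm:main}(ii) and Proposition~\ref{prop:density}(i), with $\theta=1$.

\medskip\noindent\textbf{Step 2. The laws $-E'_\theta$ are distinct.}
Let $t<1$. A non-degenerate triangle with vertices in $\Lambda$ has area at least $1/2$. So the points of $\Lambda$ in $\mathcal B=[0,t]\times[-1,0]$ are collinear. The indicator that one of them survives both the sieve and the thinning equals the number of survivors minus the number of consecutive pairs of survivors.

Such a pair has the form $z,z+kv$, where $k\in\N$ and $v\in\cL$ is primitive with positive first coordinate. Siegel's formula states that $\EE\sum_{v\text{ primitive}}f(v)=\frac6{\pi^2}\int f$. We apply it to the area of $\mathcal B\cap(\mathcal B-kv)$, restricted to this half-plane of vectors $v$. It shows that $\Lambda\cap\mathcal B$ contains on average $\frac6{\pi^2}\frac{t^2}{2k^2}$ pairs of this form.

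Let $\chi_j$ be the indicator of $z+jv\in\Lambda^*$. The joint law of the $\chi_j$ does not depend on $\Lambda$, $z$ or $v$. We conclude that, for $s<\lambda_\theta$,
\begin{equation}\label{smallgaps}
E_\theta(s)=1-s+\tfrac12C(\theta)s^2,\qquad
C(\theta)=\frac{\pi^2}6\sum_{k\ge1}\frac1{k^2}\,\EE\big[\chi_0\chi_k(1-\theta)^{\chi_1+\dots+\chi_{k-1}}\big],
\end{equation}
with the convention $0^0=1$. Since $\PP(\chi_0\chi_1\chi_2=1)>0$, the function $C$ is strictly decreasing, and the laws are distinct. Moreover, Lemma~\ref{lem:diff}(iii) gives
\begin{equation}\label{poisson}
E_\theta(s)=\EE\,(1-\theta)^{X^*([0,s/\lambda_\theta])}\to\exp(-s)\qquad(\theta\to0).
\end{equation}

Let $\beta=\liminf\Delta/\log_3Q$ be finite, and fix $\theta$ with $\beta\log(1/\theta)<1$. We shall find integers $Q\to\infty$ along which $X_Q^*\todist X_\theta^*$. This proves (ii). Indeed, uncountably many $\theta$ are allowed; and if $\beta=0$, we may use \eqref{poisson}, as the set of limit points is closed.

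\medskip\noindent\textbf{Step 3. Choice of $Q$.}
We adapt the construction of Erd\H os \cite{Er35}. Take $Q_0\to\infty$ with $\Delta(Q_0)/\log_3Q_0\to\beta$. By monotonicity, $\lfloor\Delta\rfloor$ has a constant value $D$ on some interval $I\subset[Q_0/2,Q_0]$ of length $\gg Q_0/\Delta(Q_0)$. Here $D\to\infty$ and $D\le(\beta+o(1))\log_3Q_0$.

The reciprocals of the primes in $(D,\frac13\log Q_0]$ sum to $(1+o(1))\log_3Q_0$. So we can greedily select $D+1$ disjoint sets of these primes, each with reciprocal sum in $[\log(1/\theta),\log(1/\theta)+1/D]$. Their products $\Pi_0,\dots,\Pi_D$ satisfy $\varphi(\Pi_i)/\Pi_i\to\theta$ uniformly in $i$. By Chebyshev's bound,
\[
\Pi:=\Pi_0\cdots\Pi_D\le4^{(\log Q_0)/3}\le Q_0^{0.47}.
\]

The integers $Q\in I$ with $Q\equiv i\pmod{\Pi_i}$ for all $i$ form a progression with difference $\Pi$ and at least $Q_0^{1/2}$ terms. For such $Q$ the denominators are $Q-i$ with $0\le i\le D$, and $\gcd(Q-i,\Pi)=\Pi_i$. A prime $\ell\nmid\Pi$ with $\ell\le Q_0^{1/2}$ divides $Q-i$ for a proportion at most $2/\ell$ of these $Q$. Also, $Q-i$ has at most one prime factor above $Q_0^{1/2}$. By averaging, we can choose $Q$ in the progression with
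\begin{equation}\label{others}
\sum_{i=0}^D\ \sum_{\ell\mid Q-i,\ \ell\nmid\Pi}\ell^{-1/2}\ll D .
\end{equation}

\medskip\noindent\textbf{Step 4. Convergence along this sequence.}
Fix $K$ and put $m=\prod_{\ell\le K}\ell$, which is eventually prime to $\Pi$. Let $\widetilde X_Q^K$ be the part of $X_Q$ that comes from pairs with $\gcd(p,q,m\Pi)=1$. For a given $q$ and a prime $\ell\mid q$, the fractions with $\ell\mid p$ produce an atom in $\cA$ with probability $O(1/(\ell\Delta))$. So \eqref{others} gives
\begin{equation}\label{tail2}
\PP\big(\widetilde X_Q^K(\cA)\ne X_Q^*(\cA)\big)\ll K^{-1/2}.
\end{equation}

Let $j$ be uniform in $\{1,\dots,\Pi\}$ and independent of $\xi$. Replacing $\xi$ by $\xi+mj/Q$ changes its law by $o(1)$ in total variation. The atom of $(p+mj,q)$ seen from the new point differs from the atom of $(p,q)$ seen from $\xi$ by $O(m\Pi\Delta^2/Q)=o(1)$. The two pairs have the same common prime factors $\ell\le K$.

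Atoms with equal denominators are at least $\Delta$ apart. So the atoms in a fixed bounded set eventually have distinct denominators $Q-i$. Given $\xi$, the corresponding events $\gcd(p+mj,\Pi_i)=1$ are independent by the Chinese remainder theorem, and each has probability $\theta+o(1)$. By Lemma~\ref{lem:small}, $\widetilde X_Q^K$ therefore converges to the process obtained from $\Xi(\Lambda^K)$ by keeping each point independently with probability $\theta$. Letting $K\to\infty$ and using \eqref{tail2}, we obtain $X_Q^*\todist X_\theta^*$. \qed

\end{document}
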